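\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\CCI{\hat{\CC}}
\def\g{\gamma}
\def\G{\Gamma}
\def\cY{\mathcal{Y}}
\def\cA{\mathcal{A}}
\def\Rat{\mathrm{Rat}_{\deg\geq 2}}
\def\Ent{\mathrm{Ent}}
\begin{document}
\title{Density of hyperbolicity for non-autonomous and random dynamics of rational maps\footnote{2020 Mathematics Subject Classification: 37F10, 37F15, 37H12. Keywords: Random complex dynamics, non-autonomous iteration, rational semigroup, skew product, hyperbolicity.}}
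\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the non-autonomous form of Fatou's conjecture: every bounded sequence of rational maps of degree two or more is a uniform limit of hyperbolic sequences. The approximation can be made within polynomials, within the family $z^2+c$, and within real polynomials with real critical points. It can also be made stationary. Thus uniformly hyperbolic systems are $L^\infty$-dense among the bounded random rational systems over any aperiodic invertible base, and $C^0$-dense among the rational skew products over any aperiodic homeomorphism of a Cantor set. Over an irrational rotation, $C^0$-density fails. The proof compares the orbit of a point under all perturbations with its orbit under a random one.
\end{abstract}

\section{Introduction}

A rational map of the Riemann sphere $\CCI$ is hyperbolic if all of its critical orbits converge to attracting cycles. The conjecture that hyperbolic maps are dense goes back to Fatou, and for polynomials it is part of Smale's eleventh problem \cite{Sm}. It was proved for real quadratic polynomials by Graczyk and \'Swi\k{a}tek \cite{GS} and by Lyubich \cite{Ly}, and for real polynomials with real critical points by Kozlovski, Shen and van Strien \cite{KSS}. In the complex case, stable maps are dense \cite{MSS}, and the conjecture would follow from the absence of invariant line fields \cite{MS}. It is still open for $z^2+c$.

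There is a parallel theory in which the map changes at each step. It began with the work of Fornaess and Sibony \cite{FS} on random iteration, and it includes non-autonomous iteration, skew products and rational semigroups. Hyperbolicity in this theory was developed by Sester \cite{Se}, Jonsson \cite{J}, Sumi \cite{S1} and Comerford \cite{C1}. It means that the compositions expand uniformly on their Julia sets, or that the critical orbits keep a definite distance from these sets. Many results are proved under this assumption, for example in the classification of \cite{S2} and the dimension theory of \cite{MSU}. Fatou's problem now takes the following form.

\begin{ques}\label{q}
Can every bounded sequence of rational maps be made hyperbolic by a uniformly small perturbation? In particular, are the $(c_n)$ for which the sequence $(z^2+c_n)$ is hyperbolic dense in $\ell^\infty$?
\end{ques}

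To our knowledge this has not been decided before, even for $z^2+c_n$. The classical approach is not available. The proof that stability is dense treats the critical points one at a time, whereas a sequence has infinitely many of them. Moreover, Comerford \cite{C2} constructed quadratic sequences which carry invariant line fields on their Julia sets. (See \cite{Pa} for recent examples of Julia sets of positive area.) For holomorphic maps in dimension two, even stability fails to be dense \cite{Du}.

In this paper, we show that the answer to Question~\ref{q} is {\bf yes} (Corollary~\ref{c:seq}). The perturbation is given by a rule which looks at a bounded window of time. Hence the result also holds for random systems and skew products whose base has no short periodic orbit (Theorem~\ref{main}). The same proof gives non-autonomous versions of the real theorems quoted above. We do not prove the classical conjecture, which is the case where the base is a single point.

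The closest earlier results are about almost every sequence. Under independent noise, a given orbit is almost surely attracted or escapes in the situations of \cite{FS,BBR}, with exponential estimates in \cite{LZ}. Sumi proved that mean stability is open and dense among i.i.d.\ polynomial systems \cite{S3}, and studied the generic negativity of Lyapunov exponents \cite{S4}. These results do not give hyperbolic sequences. Indeed, an independent random perturbation of a non-hyperbolic map is almost surely not hyperbolic (Example~\ref{e:iid}). For linear cocycles over aperiodic bases, density theorems of a similar kind are in \cite{AC,ABD}.

Our proof is in the spirit of the idea of Sumi \cite{S2} that a semigroup and the random sequences drawn from it should be studied together. A region which no word can leave gives a normal family, while anything that one word can do is done repeatedly by a random sequence. In \cite{S2}, this shows that one pinched Julia set prevents almost every random Julia set from being a quasicircle. We consider the words formed from small perturbations of the given maps. If no word brings a point near a critical point, then the orbit contracts. If some word does, then a random word does so with a definite probability, and many such visits can be turned into a doubly exponential contraction. This yields a noise for which {\em every} point has a negative expected exponent (Proposition~\ref{p:neg}). We then show that hyperbolicity follows from conditions on finitely many test orbits per unit of time, each followed for a bounded time (Lemma~\ref{l:crit}), and we satisfy all of these conditions at once.

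Several standard devices are borrowed. They are the dilation argument of Earle and Hamilton \cite{EH}, the use of entropy to bound an exponent, which goes back to Furstenberg \cite{Fu}, the choice of times in the lemma of Pliss \cite{Pl}, small moments as in Le Page \cite{LP}, Krieger's markers \cite{K}, and an elementary case of the Lov\'asz local lemma \cite{EL}. Apart from the entropy power inequality and basic function theory, we prove everything that we use.

The results are stated in Section~\ref{Main}. Section~\ref{Tools} contains general tools, Section~\ref{Proofs} the proofs, and Section~\ref{Const} two examples which show the limits of the results.

\section{Main results}\label{Main}

We begin with notation. Let $d$ be the distance given by the spherical metric $|dz|/(1+|z|^2)$. We write $B(z,r)$ and $B(E,r)$ for the open $r$-neighborhoods of a point and of a set, and $\|h'(z)\|$ for the norm of a derivative in this metric.

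\begin{df}
Let $\Rat$ be the space of rational maps of degree two or more, with the distance $\eta(h_1,h_2)=\sup_z d(h_1(z),h_2(z))$. A subset is {\bf bounded} if its closure in $\Rat$ is compact. A set $\cY\subset\Rat$ is {\bf admissible} if it is of one of the following types.
\begin{itemize}
\item[(I)] $A\circ h\in\cY$ for each $h\in\cY$ and each rotation $A$ of the sphere.
\item[(II)] $\cY$ consists of polynomials, and $h+t\in\cY$ for each $h\in\cY$ and $t\in\CC$.
\item[(III)] $\cY$ consists of real polynomials whose finite critical points are real, and $h+t\in\cY$ for each $h\in\cY$ and $t\in\RR$.
\end{itemize}
\end{df}

For instance, the rational maps of a given degree, the polynomials of a given degree, and the families $\{z^2+c\mid c\in\CC\}$ and $\{z^2+c\mid c\in\RR\}$ are admissible.

\begin{df}
Let $\g=(\g_n)_{n\in\ZZ}$ be a bounded sequence in $\Rat$. For $m\leq n$ we set $\g_{m,n}:=\g_n\circ\cdots\circ\g_{m+1}$, with $\g_{m,m}=\mathrm{id}$. The {\bf Julia set} $J_m(\g)$ is the set of points near which $\{\g_{m,n}\}_{n>m}$ is not normal. The {\bf postcritical set} $P_n(\g)$ is the set of all critical values of the maps $\g_{m,n}$ with $m<n$. We say that $\g$ is {\bf hyperbolic}, with constants $k\in\NN$ and $\lambda<1$, if
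\begin{equation}\label{hyp}
\|\g_{m,m+k}'(z)\|\leq\lambda\qquad\mbox{for each }m\in\ZZ\mbox{ and each }z\in P_m(\g).
\end{equation}
The distance between two sequences $\g$ and $\rho$ is $\sup_n\eta(\g_n,\rho_n)$.
\end{df}

\begin{df}
Let $T:X\to X$ be a bijection and let $\varphi:X\to\Rat$ have bounded image. We say that $\varphi$, or the skew product $(x,z)\mapsto(Tx,\varphi(x)(z))$, is {\bf hyperbolic} if the sequences $(\varphi(T^{n-1}x))_{n\in\ZZ}$, $x\in X$, are all hyperbolic with the same constants.
\end{df}

\begin{rem}
For a constant sequence, (\ref{hyp}) is the usual hyperbolicity. In general, it implies both uniform expansion on the Julia sets and $\inf_m d(P_m,J_m)>0$ (Lemma~\ref{l:hyp}). For a continuous skew product over a compact base, the contraction and the expansion pass to closures. So the closure of the postcritical set is disjoint from the closure of the union of the fiberwise Julia sets, which is hyperbolicity in the sense of \cite{S1,S2}. Thus our density statements hold for each of the usual definitions.

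They also hold for one-sided sequences. We extend such a sequence to the left, perturb it, and discard the added terms. The last step does not change $J_m$ for $m\geq0$, and it can only make $P_m$ smaller.
\end{rem}

\begin{thm}\label{main}
Let $\cY$ be admissible, let $\G\subset\cY$ be bounded, and let $\epsilon>0$. Then there exist $Q,k\in\NN$ and a finite set $\G'\subset\cY$ for which both of the following hold.
\begin{enumerate}
\item Let $T$ be a Borel automorphism of a standard Borel space $X$ with no periodic point of period less than $Q$. For each Borel map $\varphi:X\to\G$, there exists a Borel map $\psi:X\to\G'$ such that $\eta(\varphi(x),\psi(x))\leq\epsilon$ for all $x\in X$, and $\psi$ is hyperbolic with constants $k$ and $1/2$.
\item If, in addition, $X$ is a totally disconnected compact metric space and $T$ and $\varphi$ are continuous, then $\psi$ can be taken to be continuous.
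\end{enumerate}
\end{thm}

Statement 1 applies, after a null set is removed, to each aperiodic automorphism of a standard probability space. Hence uniformly hyperbolic random systems are $L^\infty$-dense over such a base. In statement 2, total disconnectedness cannot be omitted (Example~\ref{e:rot}).

\begin{cor}\label{c:seq}
For each admissible $\cY$, the hyperbolic sequences form an open and dense subset of the space of bounded sequences in $\cY$. In particular, the set of $(c_n)$ for which $(z^2+c_n)$ is hyperbolic is open and dense in $\ell^\infty(\ZZ,\CC)$, and its real elements are open and dense in $\ell^\infty(\ZZ,\RR)$.
\end{cor}

The next statement concerns the iteration of a single map.

\begin{cor}\label{c:per}
Let $\cY,\G,\epsilon$ and $Q$ be as in Theorem~\ref{main}. For each $n\geq Q$ and all $f_1,\ldots,f_n\in\G$, there exist $g_1,\ldots,g_n\in\cY$ with $\eta(f_i,g_i)\leq\epsilon$ such that $g_n\circ\cdots\circ g_1$ is a hyperbolic rational map.
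\end{cor}

For logistic maps, the approximation can be made among maps which preserve $[0,1]$, so that the planar postcritical sets remain bounded.

\begin{cor}\label{c:log}
Let $(a_n)$ be a real sequence with $1<\inf a_n$ and $\sup a_n\leq4$, and let $\epsilon>0$. Then there exist $b_n\in(1,4)$ with $|a_n-b_n|\leq\epsilon$ such that $(b_nz(1-z))$ is hyperbolic.
\end{cor}

We say that a bounded sequence $\g$ in $\cY$ is {\bf $J$-stable} if, for each sequence $\rho$ in $\cY$ close enough to $\g$, there are homeomorphisms $h_n:J_n(\g)\to J_n(\rho)$ with $h_n\circ\g_n=\rho_n\circ h_{n-1}$.

\begin{cor}\label{c:stab}
Let $\cY$ be of type {\rm (I)} or {\rm (II)}. If $\g$ is $J$-stable, then $\inf_m d(P_m(\g),J_m(\g))>0$.
\end{cor}

\section{Tools}\label{Tools}

\subsection{Hyperbolic metrics and hyperbolic sequences}

For an open set $\Omega\subset\CCI$ which omits a disk, let $\sigma_\Omega$ be the density, with respect to the spherical metric, of the hyperbolic metrics of its components.

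\begin{lem}\label{l:metric}
For each $r>0$ there exist $C\geq1$ and $\tau>0$ such that the following hold for each open set $\Omega$ which omits a disk of radius $r$.
\begin{enumerate}
\item If $B(z,r)\subset\Omega$, then $C^{-1}\leq\sigma_\Omega(z)\leq C$.
\item If $V$ is open and $B(V,r)\subset\Omega$, then $\sigma_V\geq(1+\tau)\sigma_\Omega$ on $V$.
\end{enumerate}
\end{lem}
\begin{proof}
After a rotation, $\Omega\subset\{|z|<R\}$, where $R$ depends only on $r$. Statement 1 follows by comparison with this disk and with $B(z,r)$. Let $\tau=r/(2R)$ and $z\in V$. The map $w\mapsto w+\tau(w-z)$ moves each point of $V$ by less than $r$. So it maps $V$ into $\Omega$, and it fixes $z$ with derivative $1+\tau$. The Schwarz--Pick lemma gives statement 2.
\end{proof}

\begin{lem}\label{l:hyp}
Let $\g$ be a hyperbolic sequence. Then we have the following.
\begin{enumerate}
\item There exists $r_1>0$ such that $d(P_m(\g),J_m(\g))\geq r_1$ for all $m$.
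\item There exist $c>0$ and $\mu>1$ such that $\|\g_{m,n}'(z)\|\geq c\mu^{n-m}$ for all $m<n$ and $z\in J_m(\g)$.
\item For each $t>0$ there exists $t'>0$ such that each sequence $\rho$ within distance $t'$ of $\g$ is hyperbolic, and $d(\rho_{m,n}(w),\g_{m,n}(z))<t$ whenever $m\leq n$, $z\in P_m(\g)$ and $d(w,z)<t'$.
\end{enumerate}
The constants $r_1,c,\mu$ depend only on $k$, $\lambda$ and a compact set containing all the $\g_n$.
\end{lem}
\begin{proof}
Write $P_m=P_m(\g)$ and $J_m=J_m(\g)$. Note that $\g_{m,n}(P_m)\subset P_n$ and $\g_{m,n}^{-1}(J_n)=J_m$. Fix $\lambda_1\in(\lambda,1)$. By uniform continuity, there is $r_1>0$ such that $\|\rho_{m,m+k}'\|\leq\lambda_1$ on $B(P_m,r_1)$ for all $m$ and all $\rho$ within distance $r_1$ of $\g$. In particular,
\begin{equation}\label{trap}
\g_{m,m+k}(B(P_m,r_1))\subset B(P_{m+k},\lambda_1r_1).
\end{equation}
Hence the derivatives of the maps $\g_{m,n}$ are uniformly bounded on $B(P_m,r_1)$. This gives statement 1.

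Let $\Omega_m=\{z\mid d(z,P_m)>\lambda_1r_1\}$ and $V_m=\g_{m,m+k}^{-1}(\Omega_{m+k})$. Then $J_m\subset V_m$, and (\ref{trap}) gives $B(V_m,(1-\lambda_1)r_1)\subset\Omega_m$. The map $\g_{m,m+k}:V_m\to\Omega_{m+k}$ is an unbranched covering, so it is a local isometry of the hyperbolic metrics. By Lemma~\ref{l:metric}, it expands by a factor of at least $1+\tau$ from the metric of $\Omega_m$ to that of $\Omega_{m+k}$, and these metrics are uniformly comparable with the spherical metric on the Julia sets. This proves statement 2 when $k$ divides $n-m$. The general case follows since the derivatives of the $\g_n$ are bounded.

Finally, fix $0<u\leq r_1$. If $\rho$ is close enough to $\g$, then $\eta(\rho_{m,m+k},\g_{m,m+k})\leq(1-\lambda_1)u$ for all $m$, and so
\begin{equation}\label{shadow}
\rho_{m,m+k}(B(z,u))\subset B(\g_{m,m+k}(z),u)\qquad(z\in P_m).
\end{equation}
We may also assume that the critical values of $\rho_{m,n}$ lie in $B(P_n,u)$ whenever $0<n-m\leq k$. By (\ref{shadow}), $P_n(\rho)\subset B(P_n,u)$ for all $n$. Hence $\rho$ is hyperbolic with constants $k$ and $\lambda_1$. The last assertion follows by iterating (\ref{shadow}) with $u$ small compared with $t$.
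\end{proof}

\subsection{Markers}

\begin{lem}\label{l:mark}
Let $T$ be a Borel automorphism of a standard Borel space $X$ with no periodic point of period less than $Q$. Then there is a Borel set $F$ such that, for each $x\in X$, the set $\{n\mid T^nx\in F\}$ is unbounded in both directions, and its consecutive elements differ by at least $Q$ and by less than $2Q$. If $T$ is a homeomorphism of a totally disconnected compact metric space, then $F$ can be taken to be clopen.
\end{lem}
\begin{proof}
Let $V$ run through a countable algebra of Borel sets which separates points. The sets $V\setminus\bigcup_{0<i<Q}T^{-i}V$ cover $X$. Call them $U_1,U_2,\ldots$. Each $U_j$ is disjoint from $T^iU_j$ for $0<|i|<Q$. We set
$$F_1=U_1,\qquad F_{j+1}=F_j\cup\Big(U_{j+1}\setminus\bigcup_{|i|<Q}T^iF_j\Big),\qquad F=\bigcup_jF_j.$$
Then $F\cap T^iF=\emptyset$ for $0<|i|<Q$, and $X=\bigcup_{|i|<Q}T^iF$, as required. In the compact case, we use the algebra of clopen sets and a finite subcover.
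\end{proof}

\subsection{Entropy}

For a bounded real random variable $\xi$ with a bounded density $p$, let $\Ent(\xi)=-\int p\log p$. We use three facts from \cite[Chapters 8 and 17]{CT}.
\begin{itemize}
\item[(E1)] If $|\xi|\leq R$, then $\Ent(\xi)\leq\log(2R)$, with equality for the uniform distribution.
\item[(E2)] If $f$ is smooth and $f'\neq0$ on a compact interval containing the values of $\xi$, then $\Ent(f(\xi))=\Ent(\xi)+\EE\log|f'(\xi)|$.
\item[(E3)] (The entropy power inequality.) If $\xi_1$ and $\xi_2$ are independent, then $e^{2\Ent(\xi_1+\xi_2)}\geq e^{2\Ent(\xi_1)}+e^{2\Ent(\xi_2)}$.
\end{itemize}

\section{Proofs of the main results}\label{Proofs}

Until the proof of Theorem~\ref{main}, we fix an admissible $\cY$, a {\em finite} set $\G\subset\cY$, and $\epsilon\in(0,1]$.

\medskip
\noindent{\bf Notation:} In cases (I), (II) and (III), let $\cA$ be the group of rotations, of complex translations, and of real translations, respectively. We set $|A|=\sup_zd(A(z),z)$ for a rotation and $|A|=|t|$ for $A(z)=z+t$. Then $\eta(A\circ f,f)\leq|A|$, and $\cA_t:=\{A\in\cA\mid|A|\leq t\}$ is compact. Let $S=\CCI$ in cases (I) and (II), and $S=\RR\cup\{\infty\}$ in case (III). The set $S$ is forward invariant under $\G$ and $\cA$. It contains all critical points of the elements of $\G$, where $\infty$ is counted as a critical point of each polynomial.

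Fix $M\geq3$ such that, for each $h=A\circ f$ with $A\in\cA_1$ and $f\in\G$, the function $z\mapsto\|h'(z)\|$ is $M$-Lipschitz and is at most $M-1$. Then
\begin{equation}\label{taylor}
d(h(z),h(w))\leq\big(\|h'(z)\|+Md(z,w)\big)\,d(z,w).
\end{equation}

Given a word $f=(f_1,\ldots,f_n)\in\G^n$, a {\bf control} $a=(A_1,\ldots,A_n)\in\cA^n$ and a point $z=z_0\in S$, we write
$$g_i=A_i\circ f_i,\qquad g_{m,i}=g_i\circ\cdots\circ g_{m+1},\qquad z_i=g_{0,i}(z).$$
The maps $g_i$ and $f_i$ have the same critical points. Let $\epsilon_0>0$ be a small number, to be fixed after the next lemma. A time $i\in\{0,\ldots,n-1\}$ is a {\bf visit} if $d(z_i,c)<2\epsilon_0$ for some critical point $c$ of $f_{i+1}$. The visit is {\bf movable} unless we are in case (II) or (III) and $c=\infty$.

\begin{lem}\label{l:steer}
If $\epsilon_0$ is small enough, depending only on $\G$ and $\epsilon$, then the following holds. Let $f\in\G^n$, $a\in\cA_{\epsilon_0}^n$ and $z\in S$, and let $I$ be a set of movable visits. Let $\zeta_i$ be the critical point visited at time $i$ if $i\in I$, and let $\zeta_i=z_i$ otherwise. Then there exist $\tilde A_i\in\cA_\epsilon$ such that $\zeta_i=\tilde A_i(f_i(\zeta_{i-1}))$ for $1\leq i\leq n$.
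\end{lem}
\begin{proof}
In case (I), we have $d(\zeta_i,f_i(\zeta_{i-1}))\leq(3+2M)\epsilon_0$. Any point $u$ is sent to any point $v$ by a rotation $A$ with $|A|=d(u,v)$, so the assertion follows. In the other cases, we may assume that $z\neq\infty$. If $A_i$ is the translation by $t_i$, then
$$\zeta_i-f_i(\zeta_{i-1})=t_i+(\zeta_i-z_i)+\big(f_i(z_{i-1})-f_i(\zeta_{i-1})\big).$$
Each of the last two terms is zero unless the point concerned is near one of finitely many critical points in $\CC$. Hence the right side is $O(\epsilon_0)$, with a constant depending only on $\G$. It is real in case (III).
\end{proof}

We fix such an $\epsilon_0\leq\epsilon$ with $4M\epsilon_0\leq1/e$. The following lemma is the place where all controls are compared with a random one. Expectations of logarithms are allowed to be $-\infty$.

\begin{lem}\label{l:block}
There exist $L\in\NN$, $C_0\geq1$ and a probability measure $\PP_0$ on $\cA_{\epsilon_0}^L$ such that, for each $f\in\G^L$ and each $z\in S$,
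\begin{equation}\label{block}
\EE_0\log\|g_{0,L}'(z)\|\leq-1+C_0\,\PP_0(\mbox{there is a visit}).
\end{equation}
\end{lem}
\begin{proof}
We call $(f,z)$ {\em confined} if, for every $a\in\cA_{\epsilon_0}^L$ and every $0\leq i<L$, the distance from $z_i$ to the critical points of $f_{i+1}$ exceeds $\epsilon_0$.

\smallskip
\noindent Claim: If $L$ is large, then there is a probability measure $\PP_0$ with support $\cA_{\epsilon_0}^L$ such that $\EE_0\log\|g_{0,L}'(z)\|\leq-1$ for each confined $(f,z)$.
\smallskip

We first consider cases (I) and (II). Let $R_i$ be the set of the points $z_i$ obtained from all controls with $|A_j|<\epsilon_0$ for each $j$. For $1\leq i<L$, the set $R_i$ is open and omits a disk of radius $\epsilon_0$. In case (II), it omits such a disk centered at $\infty$, so the Euclidean and spherical metrics are uniformly comparable near $R_i$. In both cases, therefore,
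$$B(f_i(R_{i-1}),r)\subset R_i\qquad(1\leq i<L)$$
for some $r\in(0,\epsilon_0]$ depending only on $\epsilon_0$. By Lemma~\ref{l:metric} and the Schwarz--Pick lemma, $f_i:R_{i-1}\to R_i$ contracts the hyperbolic metrics by the factor $(1+\tau)^{-1}$ for $2\leq i<L$. Along the unperturbed orbit of $z$, these metrics are uniformly comparable with the spherical one. Hence
$$\|(f_L\circ\cdots\circ f_1)'(z)\|\leq C^2M^2(1+\tau)^{2-L}\leq e^{-4}$$
if $L$ is large. Let $q=1/(2L\log M)$. Let $\PP_0$ be $1-q$ times the point mass at the identity control, plus $q$ times any probability measure of full support. The expectation is at most $-4(1-q)+qL\log M\leq-1$.

In case (III), let $\PP_0$ make the translations $t_1,\ldots,t_L$ independent and uniform on $[-\epsilon_0,\epsilon_0]$. Since $\infty$ is a critical point, confinement implies that $|z_i|\leq R$ for $0\leq i\leq L$, where $R>\epsilon_0$ does not depend on $L$. For $1\leq i<L$, the possible values of $z_i$ form a compact interval on which $f_{i+1}'\neq0$, and $z_i$ has a bounded density. Apply (E3) to $z_{i+1}=f_{i+1}(z_i)+t_{i+1}$. With (E1), we obtain
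$$e^{2\Ent(f_{i+1}(z_i))}\leq e^{2\Ent(z_{i+1})}-4\epsilon_0^2\leq\big(1-\epsilon_0^2/R^2\big)e^{2\Ent(z_{i+1})}.$$
By (E2), it follows that
$$\EE_0\log|f_{i+1}'(z_i)|\leq\Ent(z_{i+1})-\Ent(z_i)-\frac{\epsilon_0^2}{2R^2}.$$
We sum over $1\leq i<L$ and use $\Ent(z_L)-\Ent(z_1)\leq\log(R/\epsilon_0)$. The first step and the change to the spherical metric add at most a constant independent of $L$. Thus $\EE_0\log\|g_{0,L}'(z)\|\leq\mathrm{const}-(L-1)\epsilon_0^2/(2R^2)$. This proves the claim.

Suppose now that $(f,z)$ is not confined. Some control brings some $z_i$ within $\epsilon_0$ of a critical point of $f_{i+1}$. By uniform continuity, all controls in a ball about it produce a visit, and the radius of this ball is independent of $(f,z)$. Since $\PP_0$ has full support in a compact space, these balls have measure at least some $p_0\in(0,1]$. The left side of (\ref{block}) never exceeds $L\log M$, so we may take $C_0=(1+L\log M)/p_0$.
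\end{proof}

We next show that frequent visits can be converted into a very strong contraction.

\begin{lem}\label{l:rich}
For each $\alpha\in(0,1)$ there exists $r>0$ such that the following holds for all $n\geq16/\alpha$. Suppose that $f\in\G^n$, $a\in\cA_{\epsilon_0}^n$ and $z\in S$ give at least $\alpha n$ visits. Then there exist $m\in\{0,\ldots,n-1\}$ and $\tilde A_{m+1},\ldots,\tilde A_n\in\cA_\epsilon$ such that the maps $\tilde g_i=\tilde A_i\circ f_i$ satisfy
\begin{equation}\label{super}
\log\|\tilde g_{m,n}'(w)\|\leq(n-m)\log M-2^{\alpha n/8}
\end{equation}
for all $w\in B(z_m,2r)$.
\end{lem}
\begin{proof}
Let $K=4/\alpha$, and choose $r\leq\epsilon_0$ with $2rM^{2K+1}\leq1/e$. We write $w_i=\tilde g_{m,i}(w)$. It is enough to make one factor in the chain rule at most $M\exp(-2^{\alpha n/8})$.

Suppose first that at least $\alpha n/2$ visits are not movable. Let $m$ be the first of these, so that $n-m\geq\alpha n/2$, and let each $\tilde A_i$ be the identity. The point $\infty$ is fixed and critical for all the maps. By (\ref{taylor}), the numbers $u_i=Md(w_{m+i},\infty)$ satisfy $u_{i+1}\leq u_i^2$, and $u_0\leq4M\epsilon_0\leq1/e$. Hence $\|f_n'(w_{n-1})\|\leq u_{n-m-1}\leq\exp(-2^{n-m-1})$, which suffices.

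Otherwise, there are movable visits $1\leq m_0<m_1<\cdots<m_l<n$ with $l\geq\alpha n/2-2$. Choose $j$ which maximizes $m_j-Kj$. Then
$$m_{j+i}-m_j\leq Ki\qquad(0\leq i\leq l-j).$$
Moreover, $m_j-Kj\geq m_0>0$. Hence $j<\alpha n/4$ and $l-j\geq\alpha n/8$. Let $m=m_j-1$, and take $\tilde A_i$ and $\zeta_i$ from Lemma~\ref{l:steer} with $I=\{m_j,\ldots,m_l\}$. Note that $\zeta_m=z_m$. Let $u_i=d(w_{m_{j+i}},\zeta_{m_{j+i}})$. Then $u_0\leq2rM$, and (\ref{taylor}), applied at the critical point $\zeta_{m_{j+i-1}}$, gives
$$u_i\leq M^{m_{j+i}-m_{j+i-1}}\,u_{i-1}^2\leq M^{Ki}u_{i-1}^2.$$
Since $\sum_{i\geq1}i2^{-i}=2$, we obtain $2^{-i}\log u_i\leq\log u_0+2K\log M\leq-1$. Therefore $\|\tilde g_{m_l+1}'(w_{m_l})\|\leq Mu_{l-j}\leq M\exp(-2^{\alpha n/8})$.
\end{proof}

For $0<\delta\leq1/M$, we introduce the following upper bound for the derivative:
$$\Delta_{m,n}(w):=\prod_{i=m+1}^n\Big(\|g_i'(g_{m,i-1}(w))\|+M\delta\Big).$$
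It is multiplicative along orbits, and each of its factors lies in $(0,M]$.

The following is the key to the main results. Its point is that the measure $\PP_f$ does not depend on $z$.

\begin{prop}\label{p:neg}
There exist $H\in\NN$, $s,\theta\in(0,1)$, $\delta\in(0,1/M]$ and, for each $f\in\G^H$, a probability measure $\PP_f$ on $\cA_\epsilon^H$, such that
$$\EE_f\big[\Delta_{0,H}(z)^s\big]\leq\theta\qquad\mbox{for all }z\in S.$$
\end{prop}
\begin{proof}
Step 1: Let $\alpha=1/(4C_0L)$, and let $r$ be given by Lemma~\ref{l:rich}. Fix a finite set $Y$ with $B(Y,r)=\CCI$. Let $H=\ell L$ with $\ell$ large, and fix $f\in\G^H$. Let $\PP_1$ be the product of $\ell$ copies of $\PP_0$, and let $p(z)$ be the $\PP_1$-probability that there are at least $\alpha H$ visits. The expected number of visits is at most $\alpha H+Hp(z)$. We apply Lemma~\ref{l:block} to each of the $\ell$ blocks, conditionally on the earlier ones, and obtain
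\begin{equation}\label{P1}
\EE_1\log\|g_{0,H}'(z)\|\leq-\ell+C_0\big(\alpha H+Hp(z)\big)=-\tfrac34\ell+C_0Hp(z).
\end{equation}

\noindent Step 2: For each pair $(m,y)\in\{0,\ldots,H-1\}\times Y$, we fix a tail $(\tilde A_{m+1},\ldots,\tilde A_H)\in\cA_\epsilon^{H-m}$ for which (\ref{super}), with $n=H$, holds on $B(y,r)$. If there is no such tail, we take the identity maps. We define $\PP_2$ as follows. Draw a control from $\PP_1$, draw $(m,y)$ independently and uniformly, and replace the entries of the control after time $m$ by the tail of $(m,y)$.

Suppose that the first draw gives at least $\alpha H$ visits for $z$. Take $m$ from Lemma~\ref{l:rich} and $y\in Y$ with $z_m\in B(y,r)$. Since $B(y,r)\subset B(z_m,2r)$, the tail fixed for this pair satisfies (\ref{super}) on $B(y,r)$, and in particular at $z_m$. This pair is drawn with probability $1/(H\sharp Y)$. Hence
\begin{equation}\label{P2}
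\EE_2\log\|g_{0,H}'(z)\|\leq H\log M-\frac{2^{\alpha H/8}}{H\sharp Y}\,p(z).
\end{equation}

\noindent Step 3: Let $b=1/(4L\log M)\leq1/4$ and $\PP_f=(1-b)\PP_1+b\PP_2$. By (\ref{P1}) and (\ref{P2}),
$$\EE_f\log\|g_{0,H}'(z)\|\leq-\frac{9}{16}\ell+\frac14\ell+\Big(C_0H-\frac{b\,2^{\alpha H/8}}{H\sharp Y}\Big)p(z).$$
Since $C_0,b,\alpha$ and $Y$ do not depend on $H$, we can fix $H$ so large that the coefficient of $p(z)$ is negative. Then the expectation is negative for all $f\in\G^H$ and all $z\in S$.

\smallskip
\noindent Step 4: As $s$ decreases to $0$, the quantity $(t^s-1)/s$ decreases to $\log t$. So for each $(f,z)$ there is $s\in(0,1)$ with $\EE_f\|g_{0,H}'(z)\|^s<1$. This inequality persists for nearby $z$ and, by Jensen's inequality, for all smaller $s$. Since $S$ is compact and $\G^H$ is finite, one $s$ works for all $(f,z)$, and the maximum of these expectations is less than $1$. Finally, $\Delta_{0,H}(z)^s$ tends to $\|g_{0,H}'(z)\|^s$ uniformly as $\delta\to0$.
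\end{proof}

We fix $H,s,\theta$ and $\delta$. We also fix a finite set $Z\subset S$ which contains all critical points of the elements of $\G$ and satisfies $S\subset B(Z,\delta)$. Condition (\ref{hyp}) involves critical orbits of every age. The next lemma replaces it by a condition on orbits of bounded age.

\begin{lem}\label{l:crit}
Let $k\in\NN$ satisfy $2M^k\leq2^{k^2}$, and let $N=k^3$. Let $g_n=A_n\circ f_n$ with $A_n\in\cA_\epsilon$ and $f_n\in\G$, for $n\in\ZZ$. Suppose that the following holds for each $n\in\ZZ$:
\begin{equation}\label{good}
\Delta_{m,m+k}(g_{n,m}(y))\leq\tfrac12\qquad\mbox{for all }y\in Z\mbox{ and }n\leq m\leq n+2N.
\end{equation}
Then $(g_n)$ is hyperbolic with constants $k$ and $1/2$.
\end{lem}
\begin{proof}
By (\ref{taylor}) and induction, we have the following for any two points $v,w$:
\begin{equation}\label{track}
\begin{array}{l}
\mbox{if }\Delta_{m,i}(v)\,d(v,w)\leq\delta\mbox{ for all }m\leq i\leq m',\mbox{ then}\\[2pt]
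d(g_{m,i}(v),g_{m,i}(w))\leq\Delta_{m,i}(v)\,d(v,w)\mbox{ for all }m\leq i\leq m'.
\end{array}
\end{equation}
Let $\kappa=2\delta\,2^{-k^2}$, so that $\kappa M^k\leq\delta$. We say that $w$ is {\em accompanied at time $m$} if $d(w,g_{n,m}(y))\leq\kappa$ for some $y\in Z$ and some $n$ with $m-N\leq n\leq m$.

\smallskip
\noindent Claim: Let $w$ be accompanied at time $m$, and let $w_i=g_{m,i}(w)$. Then $\|g_{i,i+k}'(w_i)\|\leq1/2$ for $m\leq i\leq m+N$, and $w_{m+N}$ is accompanied at time $m+N$.
\smallskip

Take $y$ and $n$ as in the definition, and let $y_i=g_{n,i}(y)$. By (\ref{good}), $\Delta_{i,i+k}(y_i)\leq1/2$ for $m\leq i\leq m+N$. Consequently,
$$\Delta_{m,i}(y_m)\leq M^k\quad(m\leq i\leq m+N+k),\qquad\Delta_{m,m+N}(y_m)\leq2^{-k^2}.$$
By (\ref{track}), $d(w_i,y_i)\leq\delta$ for $m\leq i\leq m+N+k$, and $d(w_{m+N},y_{m+N})\leq\kappa/2$. In this range we have $\|g_{i+1}'(w_i)\|\leq\|g_{i+1}'(y_i)\|+M\delta$. This proves the first assertion.

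Choose $n'\in[m,m+N]$ which maximizes $\Delta_{m,n'}(y_m)$. The maximum is at least $\Delta_{m,m}=1$. Therefore
$$\Delta_{n',i}(y_{n'})\leq1\quad(n'\leq i\leq m+N),\qquad\Delta_{n',m+N}(y_{n'})\leq2^{-k^2}.$$
Since $y_{n'}\in S$, there is $y'\in Z$ with $d(y',y_{n'})\leq\delta$. By (\ref{track}), $d(g_{n',m+N}(y'),y_{m+N})\leq\delta2^{-k^2}=\kappa/2$. Hence $w_{m+N}$ is within $\kappa$ of $g_{n',m+N}(y')$, and the claim is proved.

Each critical point of $g_{m+1}$ belongs to $Z$, so it is accompanied at time $m$. Repeated use of the claim gives (\ref{hyp}) along its whole forward orbit.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}:}
We may assume that $\epsilon\leq1$. Cover $\G$ by finitely many open balls of radius $\epsilon/2$ centered in $\G$. Any $\varphi$ is within $\epsilon/2$ of a Borel map into the set of centers. In the situation of statement 2, this map can be taken to be locally constant. Thus, after halving $\epsilon$, we may assume that $\G$ is finite, and we may use the notation above. Let $k$ be large, and let $N=k^3$ and $Q=6N$.

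\smallskip
\noindent Step 1: Let $(f_n)_{n\in\ZZ}$ be a sequence in $\G$. Suppose that $\ZZ$ is divided into consecutive intervals $I_j$, $j\in\ZZ$, each of which has between $3N$ and $6N$ elements. We cut each $I_j$, from the left, into blocks of length $H$ and a remainder of length less than $H$. On a block which carries the word $f$, we choose the control according to $\PP_f$, independently of the other blocks. On the remainders we use the identity. Let $a_j$ be the resulting control on $I_j$.

An interval of $k$ steps meets at most two of the $I_j$. So all but at most $4H$ of its steps belong to blocks which it contains entirely. The position of an orbit at the beginning of a block is independent of the control on that block. Applying Proposition~\ref{p:neg} to these blocks in turn, we get
$$\EE\big[\Delta_{m,m+k}(g_{n,m}(y))^s\big]\leq M^{4H}\theta^{k/H-4}\qquad(n\leq m,\ y\in Z).$$
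Let $E_j$ be the event that (\ref{good}) fails for some $n$ with $n+1\in I_j$. Since $2N+k\leq3N$, this event depends only on $a_j$ and $a_{j+1}$. By Markov's inequality,
$$\PP(E_j)\leq6N(2N+1)\,\sharp Z\cdot2M^{4H}\theta^{k/H-4}.$$
Here $Z,M,H$ and $\theta$ do not depend on $k$, and $N=k^3$. We fix $k$ so large that this bound is less than $1/4$ and $2M^k\leq2^{k^2}$.

\smallskip
\noindent Step 2: We now choose controls for which none of the events $E_j$ occurs. Since the $a_j$ are independent, the conditional probabilities below are defined for every value of the given variable, by integration over the other one.

Let $j$ be even. By Markov's inequality, each of the inequalities $\PP(E_{j-1}\mid a_j)\geq1/2$ and $\PP(E_j\mid a_j)\geq1/2$ holds with probability less than $1/2$. We fix a value of $a_j$ for which neither holds.

Let $j$ be odd. With $a_{j-1}$ and $a_{j+1}$ fixed as above, each of $E_{j-1}$ and $E_j$ occurs for a set of $a_j$ of probability less than $1/2$. We fix a value of $a_j$ outside these two sets.

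Then (\ref{good}) holds for all $n$. By Lemma~\ref{l:crit}, $(g_n)$ is hyperbolic with constants $k$ and $1/2$.

\smallskip
\noindent Step 3: For even $j$, the requirements on $a_j$ depend only on the three words carried by $I_{j-1},I_j,I_{j+1}$, and not on their position in $\ZZ$. There are finitely many such triples, and we make one choice for each of them, once and for all. For odd $j$, the requirements then depend only on the five words carried by $I_{j-2},\ldots,I_{j+2}$, and we again make one choice for each possibility. The maps $g_n$ obtained in this way belong to a finite set $\G'\subset\cY$ which depends only on $\G$ and $\epsilon$.

Now let $X,T,\varphi$ be as in the theorem, and let $F$ be given by Lemma~\ref{l:mark}. For $x\in X$, let $f_n=\varphi(T^{n-1}x)$. The times $n$ with $T^{n-1}x\in F$ are the left ends of a partition of $\ZZ$ into intervals of lengths in $[6N,12N)$. We split each of these intervals into two halves, and put the extra element, if there is one, into the second half. We regard the first halves as even and the second halves as odd. The above rule produces a sequence $(g_n^x)$, and we set $\psi(x)=g_1^x$.

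The rule commutes with translation of time. Hence $\psi(T^{n-1}x)=g_n^x$ for all $n$. It follows that $\psi$ is hyperbolic with constants $k$ and $1/2$, and that $\eta(\varphi(x),\psi(x))\leq\epsilon$. Finally, $\psi(x)$ is determined by the values of $\varphi$ and of the indicator function of $F$ at the points $T^ix$, for $i$ in a fixed finite range. So $\psi$ is Borel, and it is locally constant in the situation of statement 2.
\qed

\medskip
\noindent{\bf Proofs of Corollaries~\ref{c:seq} and \ref{c:per}:}
Apply Theorem~\ref{main} to $T(x)=x+1$ on $X=\ZZ$ and on $X=\ZZ/n\ZZ$, respectively. In Corollary~\ref{c:seq}, openness follows from statement 3 of Lemma~\ref{l:hyp}. In Corollary~\ref{c:per}, statement 2 of that lemma shows that $g_n\circ\cdots\circ g_1$ is expanding on its Julia set.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{c:log}:}
After a small change, we may assume that $\sup a_n<4$. The family $\{az(1-z)+t\mid a>0,\ t\in\RR\}$ is of type (III). So there is a hyperbolic sequence $g_n(z)=\tilde a_nz(1-z)+t_n$ with $\sup|\tilde a_n-a_n|$ and $\sup|t_n|$ as small as we wish. The equations $g_n(\beta_{n-1})=\beta_n$ can be written as
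$$\beta_{n-1}=\beta_{n-1}^2+(\beta_n-t_n)/\tilde a_n.$$
Since $\inf a_n>1$, the right side defines a contraction of a small ball in $\ell^\infty(\ZZ,\RR)$. Hence there is a solution with $\sup|\beta_n|=O(\sup|t_n|)$. Let $h_n(z)=\beta_n+(1-2\beta_n)z$. A direct computation gives
$$h_n^{-1}\circ g_n\circ h_{n-1}(z)=b_nz(1-z),\qquad b_n=\tilde a_n\frac{(1-2\beta_{n-1})^2}{1-2\beta_n}.$$
The sequence $(b_n)$ is uniformly close to $(a_n)$. The maps $h_n^{\pm1}$ have uniformly bounded spherical derivatives, so the new sequence satisfies (\ref{hyp}) with $k$ replaced by a multiple of it.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{c:stab}:}
By Corollary~\ref{c:seq}, there is a hyperbolic sequence arbitrarily close to $\g$. For this sequence, each point of $J_i$ has $\deg\g_i$ distinct preimages in $J_{i-1}$, for every $i$. By $J$-stability, the same holds for every sequence in $\cY$ close to $\g$.

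Suppose that $\inf_md(P_m(\g),J_m(\g))=0$. Then there exist $m$ and an arbitrarily small $A\in\cA$ such that $A(P_m(\g))$ meets $J_m(\g)$. (In case (II), we use that the Julia sets are uniformly bounded in $\CC$.) Let $\rho$ be obtained from $\g$ by replacing $\g_m$ with $A\circ\g_m$. Then $P_m(\rho)=A(P_m(\g))$ and $J_m(\rho)=J_m(\g)$. Hence some $\rho_i$ has a critical value in $J_i(\rho)$. This point has fewer than $\deg\g_i$ distinct preimages, which is a contradiction.
\qed

\section{Construction of examples}\label{Const}

The first example explains why the controls have to be selected, and cannot simply be drawn at random. It uses the recurrence of typical sequences in the same way as \cite{S2}.

\begin{ex}\label{e:iid}
Let $\nu$ be a compactly supported probability measure on $\Rat$ whose support contains a non-hyperbolic map $h$. Let the $\g_n$ be independent with distribution $\nu$. Almost surely, $\g$ contains arbitrarily long stretches of maps arbitrarily close to $h$. If such a $\g$ satisfied (\ref{hyp}), then we could pass to the limit along these stretches and obtain $\|(h^k)'\|\leq\lambda$ on the postcritical set of $h$. Thus almost every $\g$ is not hyperbolic.
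\end{ex}

The second example shows that statement 2 of Theorem~\ref{main} can fail over a connected base.

\begin{ex}\label{e:rot}
Let $T$ be an irrational rotation of $X=\RR/\ZZ$, and let $I$ be a closed arc with $I\cap T(I)=\emptyset$. Take a continuous function $u:X\to[0,10]$ which vanishes outside $I$ and satisfies $u(x_1)=10$ for some $x_1$. Let $\varphi(x)(z)=z^2+u(x)z$. We show that no continuous family $\psi$ of quadratic polynomials which is close enough to $\varphi$ is hyperbolic.

Let $r=10^{-3}$. Let $D_x=\{|z|\leq12r\}$ for $x\in T(I)$, and let $D_x=\{|z|\leq r\}$ otherwise. Then $\varphi(x)$ maps $D_x$ into $D_{Tx}$ with a margin of at least $r/2$. For $x\notin I$, the finite critical point of $\varphi(x)$ is $0$. On the other hand, the finite critical value of $\varphi(x_1)$ is $-25$, and $|\varphi(x)(z)|\geq10|z|$ for $|z|\geq20$.

Let $E$ be the set of $x$ for which the finite critical point of $\psi(x)$ has a bounded orbit under $\psi(x),\psi(Tx),\ldots$. If $\psi$ is close to $\varphi$, then the above inequalities show that $X\setminus I\subset E$, that $x_1\notin E$, and that $E$ is closed. Suppose that $\psi$ is hyperbolic. Since $T$ is an isometry, nearby points of $X$ give uniformly close sequences. By statement 3 of Lemma~\ref{l:hyp}, $E$ is open. This contradicts the connectedness of $X$.

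By statement 1 of Theorem~\ref{main}, the same $\varphi$ is nevertheless a uniform limit of hyperbolic Borel families of quadratic polynomials.
\end{ex}

\end{document}
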